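# Resolution Limit of the Taxonomy of Stock Market Indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long a set of nonsynchronously recorded stock indices must be observed before its hierarchical tree can be recovered. Let the closing times of $n$ indices be spread over a fraction $\Delta$ of the day, and let their correlation distances be at least $d$. For every such schedule, accuracy $\varepsilon$ with confidence $1-\delta$ requires a number of days of order $(1+\sqrt\Delta/d)\,\varepsilon^{-2}\ln(n/\delta)$. This order is attained even with heavy tails and unknown intraday volatility. For Gaussian returns we find the leading constant, exactly when $d$ is small and within a factor 1.46 otherwise. Weekly returns, in contrast, can converge to a wrong tree.

---

A time series with almost no redundancy says little about its own future, but it can say much about the series that evolve alongside it. Price changes in an efficient market are a standard example. Their mutual correlations define a distance, and the subdominant ultrametric of this distance arranges the assets in a hierarchical tree [1]. Bonanno, Vandewalle and Mantegna [2] found empirically that such a tree remains meaningful for indices recorded at different hours around the world. They reduced the mismatch of the records by using weekly returns.

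In this letter we prove that the tree of the unobserved *synchronous* returns can be recovered from daily closing values, and we find the number of days that any method needs for the task. The study is theoretical and reports no data analysis.

Two features make the problem harder than in a single market: (i) the hours between two closes carry an unknown share of the daily covariance; and (ii) the fine structure of the tree depends on small distances, which the movements of the market during those hours can mask.

Later studies of world indices have used daily [3] and lagged [4] correlations. For synchronous records, consistency of the tree was proved in Ref. [5], with a sufficient record length of order $\ln n$. For nonsynchronous records, the bias of a covariance can be removed by adding overlapping lagged products [6,7] or by fitting a moving average [8]. Deviation bounds for the Hayashi–Yoshida (HY) estimator [7] of a staggered pair were recently obtained in Ref. [9]. Likelihood methods are asymptotically efficient for a fixed nondegenerate pair [10], and entrywise bounds are available for many assets [11]. We know of no earlier matching upper and lower bounds for a tree built from nonsynchronous records.

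Our starting observation is that, for two close indices, nonsynchronicity acts on their difference as microstructure noise acts on a price. We therefore borrow from the theory of such noise: its information bound [12], sine and cosine transforms [13], and bias cancellation by two scales or by flat-top weights [14]. That additional assets can improve the estimate of a single covariance is known from Ref. [15].

We measure time in trading days. Let $X(t)$ be the vector of logarithmic values of $n\ge3$ indices in a chosen currency, and let $\Sigma$ be the covariance matrix of its synchronous one-day increments. Index $i$ is recorded at the times $k+\tau_i$, giving daily returns $Y_i(k)$, $k=1,\dots,T$. From $\Sigma$ we obtain the correlations $\rho_{ij}$ and the distances $d_{ij}=\sqrt{2(1-\rho_{ij})}$.

We use the Fisher variable $z_{ij}=\operatorname{artanh}\rho_{ij}$. It gives the same minimum spanning tree (MST) as $d_{ij}$, and for close indices an error in $z$ is a relative error in distance. The subdominant ultrametric is encoded by

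$$z^<_{ij}=\max_{\text{paths } i\to j}\ \min_{(k,l)\in\text{path}} z_{kl}.$$

The maximum is attained along the MST. This gives a one-sided form of the stability of single linkage [16]:

$$\left.\begin{array}{l}\hat z\le z+\varepsilon\ \text{ on all pairs}\\ \hat z\ge z-\varepsilon\ \text{ on the edges of a true MST}\end{array}\right\}\ \Longrightarrow\ \max_{i\ne j}|\hat z^<_{ij}-z^<_{ij}|\le\varepsilon .\tag{1}$$

The *margin* of a cluster is the gap in $z$ between the level at which it forms and the level at which it joins another. Under (1), every cluster with margin above $2\varepsilon$ is recovered.

In our reference model $X$ is a centered Gaussian process with independent increments. Its covariance rate has a period of one day and is otherwise unknown. The closing times are known, and those of a pair divide the day into two arcs. We label indices and days so that $j$ closes after $i$ by the shorter arc. With variances normalized to one, the only nonzero cross-covariances are

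$$b=\operatorname{Cov}(Y_i(k),Y_j(k)),\qquad a=\operatorname{Cov}(Y_i(k+1),Y_j(k)),\qquad \rho_{ij}=a+b .$$

For equal closing times $a=0$.

Let $\Delta\in(0,\frac12]$ be the longest of the shorter arcs over all pairs. For $r\in[\frac12,1)$, let $\mathcal C$ be the class of models in which every pair satisfies

$$|a|+|b|\le r,\qquad |a|\le r\Delta .$$

It contains all models with constant covariance rate and $|\rho_{ij}|\le r$. Its distances are at least $d=\sqrt{2(1-r)}$.

Let $T^*$ be the least $T$ for which some method estimates all the $z^<_{ij}$ within $\varepsilon$, with probability at least $1-\delta$, throughout $\mathcal C$. We take $\varepsilon\le\frac1{10}$ and $\delta\le\frac14$, and we define

$$\Lambda=\ln\frac n\delta,\qquad V=1+\sqrt{1+\frac{4\Delta(1-\Delta)\,r^2}{1-r^2}} .\tag{2}$$

Up to universal factors, $V$ equals $1+\sqrt\Delta/d$. We will show that $T^*$ is always of order $V\Lambda/\varepsilon^2$, and that it is asymptotic to $2V\Lambda/\varepsilon^2$ when $d$ is small. Below, $C$ denotes universal constants and $\preceq$ is the order of symmetric matrices.

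We first construct an estimator under assumptions much weaker than the reference model. For each pair, suppose that the two returns can be written as

$$Y(k)=\xi(k)-B(k)+B(k-1).\tag{3}$$

Here $\xi(k)$ is the synchronous return, with positive definite covariance $\Sigma$, now a $2\times2$ matrix. The vector $B(k)$ is the part of the day's movement that is recorded one day late.

We assume that $(\xi(k),B(k))$ is stationary and serially uncorrelated, and that stretches of it more than $g$ days apart are independent. Every linear combination of its four components has kurtosis at most $\kappa$. This allows for drift, heavy tails and volatility clustering of finite range. It also covers exchange rates fixed at an hour different from the close.

Put $\Gamma=\operatorname{Cov}(Y(k+1),Y(k))$ and $M=-\Gamma-\Gamma^{\mathsf T}$. The spectral density of $u\cdot Y$ is $u^{\mathsf T}[\Sigma+(1-\cos\omega)M]u$, so $M\succeq-\Sigma/2$. Let $\nu\ge0$ be the least number such that $M\preceq\nu^2\Sigma$ for every pair.

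The class $\mathcal C$ satisfies (3) with $g=0$ and $\kappa=3$. There $M$ has zero diagonal and off-diagonal entry $-a$, so $\nu^2\le r\Delta/(1-r)\le2\Delta/d^2$.

**Theorem 1.** *There is an estimator, computed from the returns, $g$ and $\delta$ alone, for which $\max_{i\neq j}|\hat z_{ij}-z_{ij}|\le\varepsilon$ with probability at least $1-\delta$ whenever*

$$T\ge C\kappa(1+g)^2(1+\nu)\,\Lambda/\varepsilon^2 .$$

*Proof.* Fix a pair and a block of $L$ days, and write $K=\kappa(1+g)^2$. For $\omega_m=2\pi m/(L+1)$ and $1\le m\le L/3$, set

$$c_m=\sqrt{\frac2{L+1}}\sum_{k=1}^L\sin(\omega_mk)\,Y(k),\qquad\lambda_m=1-\cos\omega_m .$$

These sine vectors sum to zero, and they are orthonormal eigenvectors of every symmetric tridiagonal Toeplitz matrix. Hence, for each $u$, the variables $u\cdot c_m$ are centered and uncorrelated, with variances $u^{\mathsf T}(\Sigma+\lambda_mM)u$.

For each power of two $J\le L/12$, let $S_J$ and $S'_J$ be the averages of $c_mc_m^{\mathsf T}$ and $c_{2m}c_{2m}^{\mathsf T}$ over $J\le m<2J$. Their means are $E_J=\Sigma+\mu_JM$ and $E_J'=\Sigma+\mu_J'M$, where $\mu_J$ and $\mu_J'$ are the averages of $\lambda_m$ and $\lambda_{2m}$. Since $\omega_m\le\pi/3$ in this range, we have $3\le\mu'_J/\mu_J\le4$ and $E_J,E'_J\succeq\Sigma/4$. Each term has a mean at most four times the mean of its average.

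In the spirit of Ref. [17], we select the largest $J$ such that $S'_J\preceq2S_J$, and we put

$$\hat\Sigma=\frac{\mu'_JS_J-\mu_JS'_J}{\mu'_J-\mu_J}.$$

The block estimate is $z(\hat\Sigma)$. It is set to zero if no $J$ qualifies or if $\hat\Sigma$ is not positive definite.

To bound the fluctuations, whiten the centered vector $(u\cdot\xi(k),u\cdot B(k))$ on each day and collect the results in a vector $\chi$. Then $Ju^{\mathsf T}S_Ju=\chi^{\mathsf T}A\chi$, where

$$\|A\|_F^2=\sum_m[\operatorname{Var}(u\cdot c_m)]^2\le16J\,(u^{\mathsf T}E_Ju)^2 .$$

The variance of this form is $2\|A\|_F^2$ plus a sum of fourth cumulants multiplied by two entries of $A$. Each cumulant is at most $\kappa+3$ in modulus, and it vanishes unless its four days lie within $3g$ of each other. The variance is therefore at most $CK\|A\|_F^2$. Three directions $u$ determine a symmetric $2\times2$ matrix, so

$$\mathbb E\,\|E_J^{-1/2}S_JE_J^{-1/2}-I\|^2\le CK/J .$$

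The same bound holds for $S'_J$.

Let $J_*$ be the largest admissible $J$ with $\mu'_J\nu^2\le\frac12$. Since $\mu'_J\le32\pi^2J^2/L^2$, we have $J_*\ge L/[C(1+\nu)]$ once this ratio exceeds one. Apply Chebyshev's inequality and sum over the powers of two. With probability at least $\frac34$, all $S_J$ and $S'_J$ with $J\ge J_*$ lie within factors $1\pm\eta$ of their means, where $\eta=C\sqrt{K/J_*}$.

Suppose that this event occurs and that $\eta\le\frac1{25}$. Because $E'_{J_*}\preceq\frac32E_{J_*}$, the value $J_*$ qualifies. The selected $J$ is thus at least $J_*$, and it satisfies $E'_J\preceq\frac52E_J$. In a direction maximizing $u^{\mathsf T}Mu/u^{\mathsf T}\Sigma u$, this forces $\mu_JM\preceq3\Sigma$. Hence $E_J\preceq4\Sigma$ and $E'_J\preceq13\Sigma$, which give

$$-\tfrac{25}2\eta\,\Sigma\preceq\hat\Sigma-\Sigma\preceq\tfrac{25}2\eta\,\Sigma .$$

With $u_\pm=(\Sigma_{ii}^{-1/2},\pm\Sigma_{jj}^{-1/2})$, direct differentiation gives

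$$\mathrm dz=\frac12\left[\frac{u_+^{\mathsf T}\,\mathrm d\Sigma\,u_+}{u_+^{\mathsf T}\Sigma u_+}-\frac{u_-^{\mathsf T}\,\mathrm d\Sigma\,u_-}{u_-^{\mathsf T}\Sigma u_-}\right].\tag{4}$$

Integrating along the segment from $\Sigma$ to $\hat\Sigma$ bounds the error in $z$ by $25\eta\le C\sqrt{K(1+\nu)/L}$.

Finally, divide the record into $\lceil8\ln(n^2/\delta)\rceil$ blocks separated by $g+1$ days, and take the median of their estimates [18]. The assumed bound on $T$ makes $25\eta\le\varepsilon$. The blocks are independent, so by Hoeffding's inequality the median fails with probability at most $\delta/n^2$. A union bound over the pairs ends the proof. ∎

This estimator treats one pair at a time. One might hope to do better by using all the indices together, or when nearly all markets close at the same hour. Neither possibility changes the order of $T^*$.

**Theorem 2.** *For every schedule of closing times,*

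$$C^{-1}V\Lambda/\varepsilon^2\le T^*\le C\,V\Lambda/\varepsilon^2 .$$

*The lower bound holds even if the covariance rate is known to be constant and we ask only for a tree containing the clusters of margin above $2\varepsilon$.*

*Proof.* The upper bound follows from Theorem 1 and (1).

For the lower bound, take two indices whose closes are $\Delta$ apart. Every close is at least $\Delta/2$ from one of them. So one of the two, which we call $0$, is at least $\Delta/2$ from a set $\mathcal J$ of $N\ge n/2$ indices.

Put $\beta=5\varepsilon$ and $\alpha=(1-r)/(1-\beta)\in[d^2/2,d^2]$. Let $Z$, $Z_0$ and $Z_l$ be independent standard Brownian motions. For $j\in\mathcal J$, define a law $P_j$ by

$$X_l=\sqrt{1-\alpha}\,Z+\sqrt\alpha\,Z_l\quad(l\in\mathcal J),\qquad X_0=\sqrt{1-\alpha}\,Z+\sqrt\alpha\left(\sqrt{1-\beta^2}\,Z_0+\beta Z_j\right).$$

The remaining indices are independent. Then $\rho_{0j}=r$, and every other correlation is $1-\alpha$ or $0$. The model lies in $\mathcal C$, and $\{0,j\}$ is a cluster of margin at least $-\frac12\ln(1-\beta)>2\varepsilon$. Any successful method therefore identifies $j$.

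We now reveal additional information: the remaining indices, the paths $Z_l$ for $l\in\mathcal J$, and the path $Z$ outside the open windows of length $\Delta$ centered at the closes of index $0$. The law of this information does not depend on $j$, and it determines all returns except $Y_0$.

Given this information, the values of $Z$ at the window centers are independent, with variance $\Delta/4$. Thus $Y_0$ is Gaussian with covariance

$$\Omega=\alpha(1-\beta^2)I+\tfrac14(1-\alpha)\Delta\,G ,$$

where $G$ is tridiagonal with entries $(-1,2,-1)$. Its mean depends on $j$ only through $\sqrt\alpha\,\beta$ times the daily increments of $Z_j$. The Kullback–Leibler divergence of the observed data therefore satisfies $\mathrm{KL}(P_j\|P_l)\le\alpha\beta^2\operatorname{tr}\Omega^{-1}$.

The eigenvalues of $G$ are $4\sin^2[\pi m/(2T+2)]\ge4m^2/(T+1)^2$. Comparison of the trace with an integral yields

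$$\mathrm{KL}(P_j\|P_l)\le C\beta^2T\min\left\{1,\sqrt{\frac{\alpha}{(1-\alpha)\Delta}}\right\}\le\frac{C\varepsilon^2T}V .$$

In the last step, the case $\alpha>\frac12$ is covered by the first term, since $V$ is then bounded.

Under $P_l$, some wrong answer $j$ has probability at most $\delta/(N-1)$. Under $P_j$ the same answer has probability at least $1-\delta$. By data processing,

$$\mathrm{KL}(P_j\|P_l)\ge(1-\delta)\ln\frac{N-1}\delta-\ln2\ge\frac14\ln\frac{N-1}\delta\ge\frac\Lambda8 .$$

Here we used $(N-1)/\delta\ge\max\{4,n/(4\delta)\}$. Comparing the two bounds proves the theorem. ∎

A single market closing at a different hour can thus make the whole problem as hard, in order of magnitude, as any schedule with the same $\Delta$.

We next determine the constant. Fix $r$ and $\Delta$, and let $\varepsilon\to0$ and $n/\delta\to\infty$. We assume that the number of distinct closing times stays bounded, and that none is shared by more than a fixed fraction, smaller than one, of the indices.

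**Theorem 3.** *In this limit, with $\gamma_0=\ln(n^2/\delta)/\Lambda\le2$,*

$$1-o(1)\le\frac{T^*}{2V\Lambda/\varepsilon^2}\le\frac{(1+\sqrt{\gamma_0})^2}4+o(1)\le1.46+o(1).$$

*Moreover, there is $r_0(\Delta)<1$ such that for every $r\ge r_0(\Delta)$,*

$$T^*=(2+o(1))\,\frac{V\ln(n/\delta)}{\varepsilon^2}.\tag{5}$$

The first statement is already exact when $\ln n=o(\ln(1/\delta))$. The second holds however fast $n$ grows. It says that, although any of about $n^2$ pairs can create a false link, the cost is that of only $n$ pairs.

We use three standard facts about stationary Gaussian series [19,20]. Let $f(\omega)$ be the spectral matrix, and let $\langle\cdot\rangle$ denote the average over $\omega$.

(a) If $f$ is smooth and positive definite, the Fisher information per day tends to $\mathcal I=\frac12\langle\operatorname{tr}(f^{-1}\mathrm df)^2\rangle$.

(b) A finite combination of sample covariances with Hermitian weight $W(\omega)$ has mean $\langle\operatorname{tr}Wf\rangle$. Its variance is $(2\langle\operatorname{tr}(Wf)^2\rangle+O(1/T))/T$. We call $2\langle\operatorname{tr}(Wf)^2\rangle$ its *variance factor*.

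(c) A quadratic form $Q=\chi^{\mathsf T}A\chi$ in independent standard normal variables, with $A$ symmetric, satisfies

$$P\left(\pm(Q-\mathbb EQ)>\sqrt{2x\operatorname{Var}Q}+2\|A\|x\right)\le e^{-x}.$$

For the statistics in (b), $\|A\|=O(1/T)$.

We begin with the information carried by one pair. Its parameters are $\theta=(v_i,v_j,a,b)$, now unnormalized, with $v_i$ and $v_j$ the daily variances. The matrix $f$ has diagonal entries $v_i,v_j$ and off-diagonal entries $b+ae^{\mp\mathrm i\omega}$. Put

$$p=\sqrt{v_iv_j-(a+b)^2},\qquad q=\sqrt{v_iv_j-(b-a)^2}.$$

Since $\det f=v_iv_j-a^2-b^2-2ab\cos\omega$, we have $\langle\ln\det f\rangle=2\ln[(p+q)/2]$. As $f$ is linear in $\theta$, the information is minus the Hessian of $\ln(p+q)$.

Introduce $w=\operatorname{artanh}[(b-a)/\sqrt{v_iv_j}]$ and $y=(v_i-v_j)/2$. At $v_i=v_j=1$, the Hessians of $p$ and $q$ are $-p\,\mathrm dz^2-\mathrm dy^2/p$ and $-q\,\mathrm dw^2-\mathrm dy^2/q$. Therefore

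$$\mathcal I=\frac{p\,\mathrm dz^2+q\,\mathrm dw^2}{p+q}+\frac{\mathrm dy^2}{pq}+[\mathrm d\ln(p+q)]^2 .$$

This form is diagonal in the coordinates $z$, $w$, $y$ and $\ln(p+q)$. The Cramér–Rao variance factor for $z$ is thus

$$V_{ij}=1+\frac qp=1+\sqrt{1+\frac{4ab}{1-\rho_{ij}^2}} .\tag{6}$$

Its maximum over $\mathcal C$ is $V$, reached at $a=r\Delta$ and $b=r(1-\Delta)$.

*Proof of the lower bound in Theorem 3.* The schedule contains $N$ disjoint pairs with unequal closing times, where $N/n$ is bounded below. Make these pairs independent of each other and of the remaining indices.

Fix $r'<r$ and $\eta>0$. Let $\theta_0=(1,1,r'\Delta,r'(1-\Delta))$, and let $V'$ be the corresponding value of (6). Give each pair, by an independent fair coin, one of the parameters

$$\theta_\pm=\theta_0\pm(1+\eta)\,\varepsilon\,\mathcal I^{-1}\nabla z/V' .$$

For small $\varepsilon$ these models belong to $\mathcal C$. To realize them, assign to the shorter arc a share of each variance strictly between the normalized values $a$ and $1-b$. The two values of $z^<_{ij}=z_{ij}$ differ by more than $2\varepsilon$, so a successful method finds all $N$ signs.

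Write $P_0$ and $P_\pm$ for the laws of one pair. The eigenvalues of the covariance of $P_\pm$ relative to that of $P_0$ are $1+O(\varepsilon)$. Expanding in these eigenvalues and using (a), we find that under $P_0$ each log-likelihood ratio has mean $-(1+o(1))\mathcal K$ and variance $O(\mathcal K)$, where

$$\mathcal K=(1+\eta)^2\varepsilon^2T/(2V').$$

At $T=T^*$, Theorem 2 ensures that $\mathcal K\to\infty$. By Chebyshev's inequality, both likelihood ratios exceed $e^{-(1+o(1))\mathcal K}$ with $P_0$-probability at least $\frac12$. The least error probability for one sign is therefore

$$\pi_0=\tfrac12\int\min(\mathrm dP_+,\mathrm dP_-)\ge\tfrac14e^{-(1+o(1))\mathcal K}.$$

By independence, success requires $(1-\pi_0)^N\ge1-\delta$, and hence $N\pi_0\le2\delta$. Thus $\mathcal K\ge(1-o(1))\Lambda$. Letting $\eta\to0$ and $r'\to r$ gives the bound. ∎

For the upper bound we improve the HY estimate of $z_{ij}$, which is obtained by inserting the sample values of $v_i,v_j,a,b$ into $z(\theta)$. Call a sample covariance *null* if its mean vanishes in every model with the given schedule.

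A *candidate* is the HY estimate plus a linear combination of normalized null covariances. It may involve at most twelve indices sharing the closing times of $i$ and $j$, lags up to $H$, and coefficients bounded by $R$. Its variance factor is that of its linearization.

Consider any combination of sample covariances whose mean equals the linearized $z$ for all values of the non-null covariances. Its non-null coefficients must agree with those of the linearized HY estimate. It therefore defines a candidate, provided that it respects the bounds just stated.

**Lemma.** *Given $\eta>0$, there are $H$ and $R$, depending only on $r$, $\Delta$ and $\eta$, such that every pair has a candidate with factor at most $V_{ij}+\eta$. If $r\ge r_0(\Delta)$, then all but $O(n)$ pairs have one with factor at most $0.76V$, and all but $O(n^{3/2})$ have one with factor at most $0.61V$. These bounds are uniform over $\mathcal C$.*

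*Proof.* Let $\dot f$ be the derivative of $f$ in the direction $\mathcal I^{-1}\nabla z$, and take $W=\frac12f^{-1}\dot ff^{-1}$. At any parameter $\theta'$ this weight gives the mean $\nabla z\cdot\theta'$, and at $\theta$ its factor is $V_{ij}$. Since $f\succeq(1-r)I$, the Fourier coefficients of $W$ decay uniformly. Truncating them removes only null terms. This proves the first claim.

For the second claim let $r\to1$ and put $s=\sqrt{\Delta(1-\Delta)}$, so that $V\sim2s/d$. By (6), a pair with equal closing times, or with $1-|\rho_{ij}|\ge2d^2$, has $V_{ij}\le(\frac12+o(1))V$. Such pairs need no further work.

Fix two groups $\mathcal A$ and $\mathcal B$, each with a common closing time, $\mathcal B$ being the later. It remains to treat their cross pairs with $d_{ij}<2d$. Strongly anticorrelated pairs are treated separately in the same way, after changing all signs in $\mathcal B$. We represent the indices by unit vectors $x_i$ with inner products $\rho_{ij}$.

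Take $t=1$ or $t=2$, and scan these pairs in order of increasing distance. Keep a pair unless, together with pairs already kept, it completes a complete bipartite graph with $t$ vertices in $\mathcal A$ and ten in $\mathcal B$.

For $t=1$, at most $9n$ pairs are kept. For $t=2$, the kept degrees satisfy $\sum_{l\in\mathcal B}\binom{\deg l}2\le9\binom n2$, so $O(n^{3/2})$ pairs are kept. This is the Kővári–Sós–Turán argument [21]. We now show that every rejected pair has a good candidate.

Let $(i,j)$ be rejected, with $D=d_{ij}$. Let $\bar x_{\mathcal A}$ and $\bar x_{\mathcal B}$ be the centroids of the two sides of its bipartite graph. All cross distances in this graph are at most $D$, and all distances within a side are at least $d$. The squared distance between the centroids is the mean squared cross distance minus the two mean squared radii. Hence

$$\|\bar x_{\mathcal A}-\bar x_{\mathcal B}\|^2\le D^2-cd^2,\qquad c=\tfrac12\left(1-\tfrac1t\right)+\tfrac9{20}.$$

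Thus $c=0.45$ for $t=1$ and $c=0.70$ for $t=2$.

Put $e=x_i-x_j$ and $u_0=(x_i-\bar x_{\mathcal A})-(x_j-\bar x_{\mathcal B})$. Each bracket has norm at most $2D$, while $\|u_0\|\ge D-\sqrt{D^2-cd^2}\ge d/9$. Let $u$ be the orthogonal projection of $e$ on $u_0$, which is a bounded multiple of $u_0$. With $m=e-u$,

$$\|m\|^2\le D^2-cd^2,\qquad\|m\|^2+\|u\|^2=D^2 .$$

Replace each normalized series in $\mathcal B$ by $(1-a)Y(k)+aY(k-1)$, where $a$ belongs to the pair $(i,j)$. All covariances still vanish beyond lag one, so the real parts of all spectra are affine in $1-\cos\omega$. The spectra at $\omega=0$ are unchanged. Form the series $e$, $u$ and $m$ with the same coefficients as the corresponding vectors.

The lag-one autocovariance of the series $e$ is $-ab$, so $f_{ee}=D^2+2ab(1-\cos\omega)$. The series $u$ is a sum of two filtered white noises of variance $O(d^2)$, because each bracket in $u_0$ is recorded synchronously. Thus $f_{uu}=O(d^2)$ and $f_{eu}=O(d)$ at every frequency. It follows that

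$$\begin{aligned}f_{mm}&=\|m\|^2+[2ab+O(d)](1-\cos\omega),\\ f_{uu}&=\|u\|^2+O(d^2)(1-\cos\omega),\\ \operatorname{Re}f_{mu}&=O(d)(1-\cos\omega).\end{aligned}\tag{7}$$

We estimate separately the three terms of $D^2=\|m\|^2+2\,m\cdot u+\|u\|^2$, each regarded as a linear function of $\Sigma$. The last is estimated by summing the lags $-1,0,1$, with factor $O(d^4)$.

For the first two terms use real even weights $W_1$ and $W_2$. These give unbiased estimates if $\langle W\rangle=\langle W\cos\omega\rangle=1$. By (b), their joint contribution has factor at most

$$2\langle W_1^2f_{mm}^2\rangle+4\langle W_2^2[f_{mm}f_{uu}+(\operatorname{Re}f_{mu})^2]\rangle+8\langle W_1W_2f_{mm}\operatorname{Re}f_{mu}\rangle .\tag{8}$$

Put $\bar m=\max\{\|m\|,d/100\}$ and $F=\bar m^2+s^2\omega^2$. Take $W_1\propto F^{-2}$ and $W_2\propto F^{-1}$ on $|\omega|\le\ell d$, and zero elsewhere, both with mean one. Here $\ell$ is a large constant.

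The condition $\langle W\cos\omega\rangle=1$ is restored by adding $O(d^2)\cos\omega$ to each weight. This adds a statistic of factor $O(d^4)$. For fixed $d$ the weights have uniformly bounded variation, so their Fourier series can be truncated at a common lag with an arbitrarily small change in (8).

On $|\omega|\le\ell d$ we have $f_{mm}\le(1+O(d))F$, since $ab\le s^2$. There the weights are $O(1/d)$ and $\operatorname{Re}f_{mu}=O(d^3)$. We also have

$$\int_{-\infty}^\infty\frac{\mathrm d\omega}{2\pi F}=\frac1{2s\bar m},\qquad\int_{-\infty}^\infty\frac{\mathrm d\omega}{2\pi F^2}=\frac1{4s\bar m^3}.$$

Consequently the estimate of $D^2$ has factor at most

$$(1+\eta_\ell)\,8s\bar m\,(\bar m^2+\|u\|^2)+o(d^3),$$

where $\eta_\ell\to0$ as $\ell\to\infty$, and $\bar m^2+\|u\|^2\le(1+10^{-4})D^2$.

Insert this estimate in the second term of (4). The first term is estimated from the HY covariances, with factor $O(1)$. Since $\bar m/D^2\le\sqrt{D^2-cd^2}/D^2\le1/(2d\sqrt c)$, the resulting candidate has factor at most

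$$(1+\eta_\ell)(1+10^{-4})\frac{V}{2\sqrt c}+o(V).$$

Now $1/(2\sqrt c)$ is below $0.746$ for $t=1$ and below $0.598$ for $t=2$. Choose first $\ell$ large and then $r$ close to one. Summing the numbers of kept pairs over the boundedly many choices of $\mathcal A$ and $\mathcal B$ proves the lemma. ∎

*Proof of the upper bounds in Theorem 3.* Let $T$ be of order $\Lambda/\varepsilon^2$, and use the first $\lceil\varepsilon T\rceil$ days as a pilot sample. Apply (c) with $x=5\Lambda$. Except with probability $o(\delta)$, the pilot gives all normalized non-null covariances within $O(\sqrt\varepsilon)$.

For each pair, select the candidate with the smallest estimated factor. We allow coefficients up to $2R$ to absorb the error in the normalization. Factors are uniformly continuous in the covariances. The true and estimated factors of the selected candidate therefore differ by $o(1)$, and both satisfy the bounds of the lemma up to $o(1)$.

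Skip two days and evaluate the selected candidates on the remaining data, which are independent of the pilot. By (c), except with probability $o(\delta)$, all inputs of the HY estimates are within $O(\varepsilon)$ of their means. The linearization errors are then $O(\varepsilon^2)$. For $x\le3\Lambda$, the term $2\|A\|x$ in (c) is also $O(\varepsilon^2)$.

Consider a group of $N$ pairs with factors at most $U$, where $\ln(N/\delta)\le(\gamma+o(1))\Lambda$ and $1\le\gamma\le2$. Apply (c) upward to all pairs of the group, and downward only to those among the $n-1$ edges of a fixed true MST. Except with probability $\delta/4$, the deviations are at most

$$\sqrt{2\gamma U\Lambda/T}+o(\varepsilon)\quad\text{upward},\qquad\sqrt{2U\Lambda/T}+o(\varepsilon)\quad\text{downward}.$$

Subtract half the difference of the two square roots from every estimate in the group. Both conditions in (1) then hold for this group, with tolerance

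$$\tfrac12(1+\sqrt\gamma)\sqrt{2U\Lambda/T}+o(\varepsilon).\tag{9}$$

For general $r$, use one group, with $U=V+\eta$ and $\gamma=\gamma_0$. Letting $\eta\to0$ proves the first upper bound.

For $r\ge r_0$, form three groups according to the estimated factor. The lemma bounds their sizes as follows.

| Estimated factor | Size | $\gamma$ | Bound on $U(1+\sqrt\gamma)^2/4$ |
|---|---|---|---|
| above $0.77V$ | $O(n)$ | $1$ | $V+\eta$ |
| from $0.62V$ to $0.77V$ | $O(n^{3/2})$ | $3/2$ | $0.96V$ |
| below $0.62V$ | at most $n^2$ | $2$ | $0.91V$ |

The first group determines the largest tolerance in (9). Using (1) and letting $\eta\to0$ proves (5). ∎

To see what is gained, we compare these limits with the methods in use. The sample correlation of nonoverlapping $h$-day returns converges to $\rho_{ij}-a/h$.

As an example, take constant covariance rates with $\rho_{12}=0.90$, $\rho_{13}=0.85$ and $\rho_{23}=0.80$. Let indices 1 and 3 close together, half a day before index 2. For $h=5$ the three limits are $0.81$, $0.85$ and $0.72$. However long the record, the weekly tree joins 1 with 3, whereas the true tree joins 1 with 2. This does not put in doubt the broad regional clusters of Ref. [2], but it shows that finer branches can be produced by the closing hours.

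Lengthening the horizon is expensive. For the extremal pair in $\mathcal C$, the bias in $z$ is at least $\frac12\ln[1+2r\Delta/(hd^2)]$. Keeping it below $\varepsilon$ requires $h$ of order at least $\Delta/(\varepsilon d^2)$. By (b), the variance factor of an $h$-day estimate, with $T$ counted in days, is at least $h$.

The HY estimate has no such bias. Its weight has diagonal entries $-\rho/[2(1-\rho^2)]$ and off-diagonal entries $(1+e^{\mp\mathrm i\omega})/[2(1-\rho^2)]$. Fact (b) gives the factor

$$1+\frac{2ab}{1-\rho^2}+\frac1{(1-\rho^2)^2},$$

which agrees for $a=b$ with the variance found in Ref. [9]. At small distance the factors therefore grow as $d^{-4}$ for the HY estimate, at least as $d^{-2}$ for a tuned horizon, and as $d^{-1}$ at the optimum. For the pair $(1,2)$ of the example, the HY factor is about $30.8$, while (6) gives about $3.3$.

Our results assume a stationary market with a regular calendar. Theorem 1 requires dependence of finite range, and Theorem 3 concerns Gaussian returns. We have not computed $r_0(\Delta)$. Below it, the exact constant remains open when $\ln n$ is not negligible compared with $\ln(1/\delta)$.

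In conclusion, nonsynchronous daily closes determine the synchronous taxonomy of a set of indices, with no need to lengthen the horizon of returns. The price of the different closing hours is the factor $V$ of Eq. (2). For every schedule, a record of $T\gg\Lambda/\varepsilon^2$ days resolves the tree down to distances of order $\sqrt\Delta\,\ln(n/\delta)/(\varepsilon^2T)$, and no method can guarantee a finer order of resolution.

**References**

[1] R. N. Mantegna, Eur. Phys. J. B **11**, 193 (1999).

[2] G. Bonanno, N. Vandewalle, and R. N. Mantegna, Phys. Rev. E **62**, R7615 (2000); arXiv:cond-mat/0001268.

[3] D.-M. Song, M. Tumminello, W.-X. Zhou, and R. N. Mantegna, Phys. Rev. E **84**, 026108 (2011).

[4] L. Sandoval, arXiv:1201.4586.

[5] G. Marti, S. Andler, F. Nielsen, and P. Donnat, Proc. IJCAI (2016); arXiv:1603.04017.

[6] M. Scholes and J. Williams, J. Financ. Econ. **5**, 309 (1977).

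[7] T. Hayashi and N. Yoshida, Bernoulli **11**, 359 (2005).

[8] P. Burns, R. Engle, and J. Mezrich, J. Derivatives **5**(4), 7 (1998).

[9] H. Djellout and S. Yang, arXiv:2612.07185.

[10] T. Ogihara and N. Yoshida, Stoch. Process. Appl. **124**, 2954 (2014); T. Ogihara, Bernoulli **21**, 2024 (2015).

[11] J. Fan, Y. Li, and K. Yu, J. Am. Stat. Assoc. **107**, 412 (2012).

[12] A. Gloter and J. Jacod, ESAIM Probab. Stat. **5**, 225 (2001).

[13] G. Curci and F. Corsi, Quant. Finance **12**, 263 (2012); N. Kunitomo and S. Sato, North Am. J. Econ. Finance **26**, 282 (2013).

[14] L. Zhang, P. A. Mykland, and Y. Aït-Sahalia, J. Am. Stat. Assoc. **100**, 1394 (2005); O. E. Barndorff-Nielsen, P. R. Hansen, A. Lunde, and N. Shephard, Econometrica **76**, 1481 (2008).

[15] M. Bibinger, N. Hautsch, P. Malec, and M. Reiß, Ann. Stat. **42**, 1312 (2014).

[16] G. Carlsson and F. Mémoli, J. Mach. Learn. Res. **11**, 1425 (2010).

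[17] O. V. Lepski, Theory Probab. Appl. **35**, 454 (1990).

[18] A. S. Nemirovsky and D. B. Yudin, *Problem Complexity and Method Efficiency in Optimization* (Wiley, New York, 1983).

[19] P. Whittle, J. R. Stat. Soc. B **15**, 125 (1953); E. J. Hannan, *Multiple Time Series* (Wiley, New York, 1970).

[20] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, Oxford, 2013), Example 2.12.

[21] T. Kővári, V. T. Sós, and P. Turán, Colloq. Math. **3**, 50 (1954).
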